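\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Integrable Effective Hamiltonian for the Master Equation of Driven Atoms in a Chiral Waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The master equation of $N$ laser-driven two-level atoms coupled to a unidirectional waveguide is solved for arbitrary $N$, drive strength and detunings. Its effective Hamiltonian is shown to be a conserved charge of an open Heisenberg chain made of the atoms and their ancillas. All $4^N$ eigenvalues follow, with their multiplicities, from systems of at most $N$ cubic equations. Two applications are given. The Liouvillian gap is never smaller than that of two resonant atoms, which is found explicitly, and the steady state is reached in a time at most linear in $N$.
\end{abstract}
\maketitle

Markovian master equations [1] describe open systems throughout quantum optics and quantum information, but few of them can be solved. Yi and Yu [2] turned a general master equation into a Schr\"odinger equation for the system and an ancilla of the same size. They solved it for one decaying atom and one lossy mode, and noted that an explicit solution depends on the form of the effective Hamiltonian. Many-body solutions have since been found for quadratic generators [3], for generators made triangular by the absence of gain [4], for dephasing and related local noise [5], and for collective spins with an axial symmetry [6]. Atoms that are coherently driven while they decay into a common field fall outside these classes.

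A basic model of this kind is the cascaded chain [7--9], in which each atom is illuminated by a laser and by the light of all atoms upstream. With the decay rate as the unit of frequency, its master equation is
\begin{align}
\dot\rho&={\cal L}\rho=G\rho+\rho G^\dagger+c\rho c^\dagger,\qquad c=\sum_{j=1}^N\sigma_j^-,\nonumber\\
G&=-\frac i2\sum_j(\Delta_j\sigma_j^z+\Omega\sigma_j^x)-\frac12\sum_j\sigma_j^+\sigma_j^--\sum_{j<k}\sigma_k^+\sigma_j^- .\label{me}
\end{align}
Here $\Omega\ge0$ is the Rabi frequency and the $\Delta_j$ are real detunings. Several exact facts are known about this model. Few-photon scattering is given by a Bethe ansatz [10], and the steady state is pure when the detunings cancel in pairs [8,9]. For two resonant atoms the gap is $1/2$ at weak drive and about $1/(3\Omega^2)$ at strong drive [11]. Foo {\it et al.} [12] reported a size-independent gap $1/2$ for the resonant chain, with examples at $\Omega=1/4$. They also obtained a preparation time linear in $N$ by assuming that the slowest modes dominate. In the limit of strong driving, Barnoy Lapid and Poddubny [13] split the Hermitian part of a general collective dissipator into spin-1 chains labelled by subsets of atoms, and bounded the damping of the oscillating modes. To our knowledge, the spectrum of Eq.~\eqref{me} at finite drive has not been found for general $N$.

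In this letter we find that spectrum. We arrange the atoms and their ancillas along one line, and identify the effective Hamiltonian with a coefficient of Sklyanin's transfer matrix [14]. We then diagonalize the transfer matrix, factorize the problem into spin-1 blocks, and solve each block without any genericity assumption. The tools come from the theory of open spin chains: the inhomogeneous Baxter equation [15], the modified algebraic Bethe ansatz [16], and fusion and separation of variables [17]. Classical tops were obtained from two-site transfer matrices in a similar way in Ref.~[18]. What is new is the connection with Eq.~\eqref{me} and the results drawn from it. Since the physical parameters are degenerate ones for the spin chain, we prove the completeness statements that we need.

The ancilla of Ref.~[2] carries the right-hand index of $\rho$. We represent atom $j$ and its ancilla $\bar j$ by two spins $1/2$, acting as ${\bf S}_j\rho=\frac12\boldsymbol\sigma_j\rho$ and ${\bf S}_{\bar j}\rho=-\frac12\rho\boldsymbol\sigma_j$. More generally, take a chain of $m$ spins of lengths $s_a$, with total spin ${\bf J}$, and define
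\begin{equation}
K=-\sum_{a<a'}S_a^-S_{a'}^++\sum_a\Big[\theta_aS_a^z-\frac{(S_a^x)^2+(S_a^y)^2}{2}\Big]-\xi J^--\xi'J^+ ,\label{K}
\end{equation}
where $\theta_a,\xi,\xi'$ are complex parameters. Order the $2N$ spins as $1,\dots,N,\bar N,\dots,\bar1$. In the first sum, two atoms $j<k$ give $-\sigma_k^+\sigma_j^-\rho$, their ancillas give $-\rho\sigma_j^+\sigma_k^-$, and any atom and ancilla give $\sigma_j^-\rho\sigma_k^+$. The remaining terms agree with Eq.~\eqref{me} when
\begin{equation}
\theta_j=-i\Delta_j-\tfrac12,\qquad\theta_{\bar j}=-i\Delta_j+\tfrac12,\qquad\xi=\xi'=i\Omega/2 .\label{par}
\end{equation}
With this choice ${\cal L}=K$, and the effective Hamiltonian is $\tilde H=iK$.

To solve Eq.~\eqref{K} we introduce the operator-valued $2\times2$ matrices
\begin{align}
L_a^\pm(u)&=\begin{pmatrix}u\pm\theta_a+S_a^z&S_a^-\\S_a^+&u\pm\theta_a-S_a^z\end{pmatrix},\nonumber\\
U(u)&=L_1^+\cdots L_m^+\begin{pmatrix}\xi&u-\frac12\\0&\xi\end{pmatrix}L_m^-\cdots L_1^- .
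\end{align}
Write ${\cal A}=U_{11}$ and $U_{12}=(u-\frac12)b(u)$, and set
\begin{equation}
{\sf t}(u)=\xi'\,{\rm tr}\,U(u)+(u^2-\tfrac14)\,b(u).
\end{equation}
This is the transfer matrix of an open XXX chain with two triangular boundary matrices. We quote the following consequences of the reflection equation [14,19]. Both ${\sf t}(u)$ and $b(u)$ are even polynomials in $u$, they satisfy $[{\sf t}(u),{\sf t}(v)]=[b(u),b(v)]=0$, and
\begin{align}
{\rm tr}\,U(u)&=\frac{2u+1}{2u}{\cal A}(u)+\frac{2u-1}{2u}{\cal A}(-u),\label{parity}\\
{\cal A}(u)b(v)&=\frac{(u-1)^2-v^2}{u^2-v^2}\,b(v){\cal A}(u)+\frac{2u-1}{2v}\,b(u)\Big[\frac{{\cal A}(v)}{u-v}-\frac{{\cal A}(-v)}{u+v}\Big].\label{exch}
\end{align}

Let $T=L_1^+\cdots L_m^+$ and $\hat T=L_m^-\cdots L_1^-$. Since $\hat T_{22}(u)=(-1)^mT_{11}(-u)$, we have
\begin{equation}
b(u)=(-1)^mT_{11}(u)T_{11}(-u)+\xi\,(T\hat T)_{12}/(u-\tfrac12).\label{b}
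\end{equation}
With $Z_a=\theta_a+S_a^z$, the expansion of $T_{11}$ begins with
$u^m+u^{m-1}\sum_aZ_a+u^{m-2}\sum_{a<a'}(Z_aZ_{a'}+S_a^-S_{a'}^+)$. It follows that
\begin{align}
b(u)&=u^{2m}+u^{2m-2}\Big[2\sum_{a<a'}S_a^-S_{a'}^+-\sum_aZ_a^2+2\xi J^-\Big]+\cdots,\label{bexp}\\
{\rm tr}\,U(u)&=2(\xi+J^+)u^{2m}+\cdots .\nonumber
\end{align}
Define
\begin{equation}
\zeta=\xi\xi',\qquad\alpha(u)=\frac{2u+1}{2u}\prod_a[(u+s_a)^2-\theta_a^2].
\end{equation}
From $L_a^+(\frac12)L_a^-(\frac12)=(s_a+\frac12)^2-\theta_a^2$ we get ${\sf t}(\frac12)=\zeta\alpha(\frac12)$. Therefore ${\sf t}(u)=\zeta\alpha(\frac12)+(u^2-\frac14)\hat\lambda(u)$, where
\begin{equation}
\hat\lambda(u)=u^{2m}-u^{2m-2}\Big\{2K+\sum_a[\theta_a^2+s_a(s_a+1)]-2\zeta\Big\}+\cdots .\label{charge}
\end{equation}
{\it The generator $K$ is thus one of the $m$ commuting coefficients of $\hat\lambda(u)$. In particular, Eq.~\eqref{me} is integrable for every $N$, $\Omega$ and $\Delta_j$.}

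We next construct the eigenvectors. Order the product states $|h_1\dots h_m\rangle$, with $h_a=-s_a,\dots,s_a$, first by $\sum_ah_a$ and then lexicographically. The last term of Eq.~\eqref{b} lowers $\sum_ah_a$. The operator $T_{11}$ conserves this sum, and each of its off-diagonal terms lowers the first spin that it changes. Hence $b(u)$ is triangular, with eigenvalues $b_h(u)=\prod_a[u^2-(\theta_a+h_a)^2]$. Each of them divides
\begin{equation}
F(u)=\prod_a\prod_{h=-s_a}^{s_a}[u^2-(\theta_a+h)^2].
\end{equation}
For generic $\theta_a$ the $b_h$ are distinct, so $b$ is diagonalizable and the division of $F$ by $b$ leaves no remainder. The remainder is polynomial in the parameters, so it always vanishes. Thus $F=b\,\tilde b$, where $\tilde b$ commutes with $b$ and is monic of degree $M=2\sum_as_a$ in $u^2$.

Let $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ be the states with all spins up and all spins down. Put
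\begin{align}
Q(u)&=\prod_{k=1}^M(u^2-u_k^2),\qquad B_Q=\prod_{k=1}^Mb(u_k),\qquad\Psi=B_Q|{\Uparrow}\rangle,\nonumber\\
V_Q(u)&=\frac{\alpha(u)Q(u-1)+\alpha(-u)Q(u+1)-\alpha(\frac12)Q(u)}{u^2-\frac14}.
\end{align}
The function $V_Q$ is an even polynomial with leading term $2u^{2(M+m-1)}$. Let $\Psi_k$ denote $\Psi$ with $b(u_k)$ replaced by $b(u)$, and let $e_k=[(u^2-u_k^2)\prod_{l\ne k}(u_k^2-u_l^2)]^{-1}$.

The vacuum satisfies ${\cal A}(u)|{\Uparrow}\rangle=\xi\prod_a[(u+s_a)^2-\theta_a^2]|{\Uparrow}\rangle$. We move ${\cal A}(\pm u)$ through $B_Q$ with Eq.~\eqref{exch}. As usual, the coefficient of $\Psi_k$ is found by placing $b(u_k)$ first and using the symmetry of $B_Q$. Equation \eqref{parity} then gives
\begin{equation}
\frac{{\rm tr}\,U(u)-\xi\alpha(\frac12)}{u^2-\frac14}\,\Psi=\xi\frac{V_Q(u)}{Q(u)}\Psi-\xi\sum_ke_kV_Q(u_k)\Psi_k .\label{off1}
\end{equation}
Multiplying the partial fraction expansion $\tilde b(u)/Q(u)=1+\sum_ke_k\tilde b(u_k)$ by $b(u)B_Q$ gives a relation of the same form,
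\begin{equation}
b(u)\Psi=\frac{F(u)}{Q(u)}\Psi-\sum_ke_kF(u_k)\Psi_k .\label{off2}
\end{equation}
Now divide $\zeta V_Q+F$ by $Q$, with quotient $\lambda$ and remainder $W$. Equations \eqref{off1} and \eqref{off2} combine into
\[
[\hat\lambda(u)-\lambda(u)]\Psi=\sum_ke_kW(u_k)(\Psi-\Psi_k).
\]
The right side is a divided difference. It is linear in $W$, with coefficients polynomial in the $u_k^2$, so the identity extends to coinciding roots.

The condition $W=0$ reads $\lambda Q=\zeta V_Q+F$. In terms of $\Lambda=\zeta\alpha(\frac12)+(u^2-\frac14)\lambda$, this is the Baxter equation
\begin{equation}
\Lambda(u)Q(u)=\zeta[\alpha(u)Q(u-1)+\alpha(-u)Q(u+1)]+(u^2-\tfrac14)F(u).\label{TQ}
\end{equation}
Every solution gives ${\sf t}(u)\Psi=\Lambda(u)\Psi$. Comparing subleading coefficients with Eq.~\eqref{charge}, we find $K\Psi=E\Psi$ with
\begin{equation}
E=\sum_a\Big[s_a\theta_a^2+\frac{s_a(s_a^2-1)}3\Big]-\frac12\sum_{k=1}^Mu_k^2 .\label{E}
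\end{equation}

To prove completeness we start from $\xi'=0$. Put $\theta_a=\kappa\vartheta_a$ and $\xi=\kappa$, with $\kappa$ large. Apart from a constant, the bracket in Eq.~\eqref{bexp} is then $2\kappa\sum_a(S_a^--\vartheta_aS_a^z)+O(1)$. For generic $\vartheta_a$ this sum has a simple spectrum. The state $|{\Uparrow}\rangle$ has a component along each of its eigenvectors, because each summand is a bidiagonal matrix for which the top state is cyclic. Hence, for generic $\theta_a$ and $\xi$, the state $|{\Uparrow}\rangle$ has a component along every eigenvector of $b$.

At $\xi'=0$ each pair $\lambda=b_h$, $Q=F/b_h$ solves Eq.~\eqref{TQ}. For generic $\theta_a$, the corresponding $B_Q$ annihilates all eigenvectors of $b$ except the one labelled $h$. The vectors $\Psi$ therefore form a basis. The equation $\lambda Q=\zeta V_Q+F$ imposes $M+m$ conditions on $M+m$ coefficients. Its Jacobian at these solutions is the resultant of $b_h$ and $F/b_h$ as polynomials in $u^2$, which is nonzero. The solutions thus continue to an open set ${\cal U}$ of parameters $(\theta,\xi,\xi')$ on which the Bethe vectors remain a basis. We may also take the spectrum of $K$ to be simple on ${\cal U}$, since at $\xi'=0$ it consists of the numbers $\sum_a[\theta_ah_a+(h_a^2-s_a^2-s_a)/2]$.

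Three conclusions follow. First, Eqs.~\eqref{TQ} and \eqref{E} do not depend on the order of the sites. The characteristic polynomials of $K$ for two orders therefore agree on an open set of parameters, and hence everywhere. {\it The spectrum of $K$, with multiplicities, is unchanged by any permutation of the pairs $(s_a,\theta_a)$.}

Second, the leading $M$ conditions in $\lambda Q=\zeta V_Q+F$ form a unit triangular system for $Q$. They express $Q$ as a polynomial in the coefficients of $\lambda$ and in the parameters. The other $m$ conditions become polynomial relations for $\lambda$. The commuting coefficients of $\hat\lambda$ obey these relations on ${\cal U}$, and hence everywhere. {\it For all parameters, every joint eigenvalue $\Lambda$ of ${\sf t}(u)$ solves Eq.~\eqref{TQ} with a unique $Q$.}

Third, choose a covector that annihilates none of the basis vectors $\Psi$ at some point of ${\cal U}$. Its pairing with $\Psi$ is a polynomial $\phi(\lambda)$, and $\det\phi(\hat\lambda)$ is a nonzero polynomial in the parameters. So is the discriminant of $K$. The Bethe vectors are thus an eigenbasis outside a proper algebraic set of parameters. For left eigenvectors we use transposition followed by the flips $h_a\to-h_a$. This map reverses products, fixes $S_a^\pm$, changes the sign of $S_a^z$, and takes $|{\Uparrow}\rangle$ to $\langle{\Downarrow}|$. On $b$ and ${\sf t}$ it acts as $\theta_a\to-\theta_a$, which leaves Eq.~\eqref{TQ} unchanged. Hence $\langle{\Downarrow}|B_Q$ is a left eigenvector, and for generic parameters
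\begin{equation}
e^{Kt}=\sum_Qe^{E_Qt}\,\frac{B_Q|{\Uparrow}\rangle\langle{\Downarrow}|B_Q}{\langle{\Downarrow}|B_Q^2|{\Uparrow}\rangle}.\label{prop}
\end{equation}
The sum runs over the solutions of Eq.~\eqref{TQ} with $\Psi\neq0$. Since $e^{Kt}$ is continuous in the parameters, the propagator of Eq.~\eqref{me} is the limit of Eq.~\eqref{prop} at the values \eqref{par}.

The spectrum at these values can be found without taking a limit. Use the permutation property to place each atom directly before its ancilla. The pair $j,\bar j$ acts on $2\times2$ matrices. It couples to the other sites only through its total spin ${\bf J}_j=\frac12[\boldsymbol\sigma_j,\,\cdot\,]$, and its internal part is the Liouvillian of a single atom. Both operators map every matrix to a traceless one, so both vanish on the one-dimensional quotient given by the trace. On traceless matrices ${\bf J}_j$ is a spin 1. There the single-atom Liouvillian equals
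\[
-i\Delta_jJ_j^z-i\Omega J_j^x-\tfrac12[(J_j^x)^2+(J_j^y)^2],
\]
because it damps $\sigma^\pm$ at rate $1/2$ and $\sigma^z$ at rate $1$. Thus $K$ is block triangular. In one block the pair is absent, and in the other it is replaced by a spin 1 with $\theta=-i\Delta_j$. Repeating this for every atom gives
\begin{equation}
\det(E-{\cal L})=\prod_{A\subseteq\{1,\dots,N\}}\det(E-K_A).\label{fact}
\end{equation}
Here $K_A$ is the operator \eqref{K} for $n=|A|$ spins 1, with $\theta_j=-i\Delta_j$ for $j\in A$ and $\xi=\xi'=i\Omega/2$. The empty set contributes $K_\emptyset=0$. For identical atoms there are only $N+1$ different blocks, with multiplicities $\binom Nn$.

For a chain of $n$ spins 1, put $p(u)=\prod_j(u^2-\theta_j^2)$. Then $\alpha(u)=\frac{2u+1}{2u}p(u+1)$ and $F(u)=p(u-1)p(u)p(u+1)$. Evaluate Eq.~\eqref{TQ} at the three points $u=\theta_j-1,\theta_j,\theta_j+1$. The function $F$ vanishes there, and $\alpha(\theta_j-1)=\alpha(-\theta_j-1)=0$. We obtain a homogeneous tridiagonal system for the three values of $Q$. On ${\cal U}$, shrunk if necessary, these values are not all zero, since $F/b_h$ does not vanish at $\theta_j+h_j$. The determinant must therefore vanish. Up to the factor $\theta_j^2-1$, it equals $D(\theta_j)$, where
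\begin{align}
D(u)=(u^2-1)\big\{&\Lambda(u-1)\Lambda(u)\Lambda(u+1)-\zeta^2\alpha(u+1)\alpha(-u)\Lambda(u-1)\nonumber\\
&-\zeta^2\alpha(u)\alpha(1-u)\Lambda(u+1)\big\}.
\end{align}
The expression in braces is even and has at most simple poles at $0$ and $\pm1$, so $D$ is an even polynomial. We conclude that
\begin{equation}
D(u)\equiv0\pmod{p(u)}.\label{cubic}
\end{equation}
These are $n$ cubic equations for the $n$ coefficients of $\lambda=u^{2n}+\lambda_1u^{2n-2}+\dots+\lambda_n$. They are polynomial in the parameters, so they hold for every joint eigenvalue, also outside ${\cal U}$.

For real detunings this system has no other solutions. Let $\mu=\lambda-u^{2n}$. The terms of degree three in Eq.~\eqref{cubic} are
\[
(u^2-1)\prod_{k=-1}^1[(u+k)^2-\tfrac14]\,\mu(u+k)\pmod{p(u)}.
\]
All $2n$ zeros of $p$ lie on the imaginary axis, where the explicit factors do not vanish. If the expression is zero, then $\mu$ has at least $2n$ zeros, counted with multiplicity, on the three lines ${\rm Re}\,u=-1,0,1$. Since $\deg\mu<2n$, this forces $\mu=0$. The system thus has no solution at infinity, and the same is true for nearby complex parameters. By B\'ezout's theorem it has exactly $3^n$ solutions, counted with multiplicity, and they vary continuously. At generic nearby parameters the $3^n$ distinct joint eigenvalues exhaust them. By continuity the two multisets agree at the physical point too.

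We have arrived at the main result. {\it For arbitrary real $\Omega$ and $\Delta_j$, the $4^N$ eigenvalues of ${\cal L}$, with their algebraic multiplicities, are $0$ and the numbers}
\begin{equation}
E=\frac12\sum_{j\in A}\Delta_j^2-n-\frac{\Omega^2}4-\frac{\lambda_1}2=-\sum_{j\in A}\Delta_j^2-\frac12\sum_{k=1}^{2n}u_k^2 .\label{main}
\end{equation}
{\it Here $A$ runs over the nonempty sets of atoms, and $\lambda$ runs over the $3^n$ solutions of Eq.~\eqref{cubic} with $\theta_j=-i\Delta_j$ and $\zeta=-\Omega^2/4$.} The $u_k$ are the associated roots in Eq.~\eqref{TQ}. Equal detunings and exceptional points are included. The spectrum depends neither on the order of the atoms nor on the signs of their detunings. For one resonant atom, Eq.~\eqref{cubic} gives $E=-\frac12$ and $E=-\frac34\pm(\frac1{16}-\Omega^2)^{1/2}$, the familiar Mollow values.

As a first application we determine the Liouvillian gap, that is, the smallest decay rate among the nonstationary modes. A block with $n=1$ satisfies $K_A+K_A^\dagger=-(S^x)^2-(S^y)^2\le-1$, so its eigenvalues have ${\rm Re}\,E\le-\frac12$. We shall bound all the larger blocks by blocks with two equal detunings.

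Let $K_j$ be the $3\times3$ block of atom $j$, acting on a spin-1 space with spin ${\bf S}$. The block with two sites of detuning $\Delta_j$ can be written as the map
\[
Y\mapsto K_jY+YK_j^\dagger+S^-YS^+
\]
on $3\times3$ matrices. It generates a completely positive semigroup. By the Perron--Frobenius theorem [20], the largest real part $\omega(\Delta_j)$ of its eigenvalues is itself an eigenvalue.

Now let $A$ contain two different atoms $j$ and $k$, and let $C$ be the rest of $A$. Denote by $G_C$ and $c_C$ the operators of Eq.~\eqref{me} for the atoms in $C$. On operators $Y$ of the spin 1 and these atoms, define
\begin{align}
{\cal M}_{jk}Y&=G_j'Y+YG_k'^\dagger+c'Yc'^\dagger,\nonumber\\
G_j'&=K_j+G_C-c_C^\dagger S^-,\qquad c'=S^-+c_C .
\end{align}
This is again of the form \eqref{K}. Its sites are a spin 1 with $\theta=-i\Delta_j$, the atoms of $C$, their ancillas, and a spin 1 with $\theta=-i\Delta_k$. The argument leading to Eq.~\eqref{fact} shows that every eigenvalue of $K_A$ is an eigenvalue of ${\cal M}_{jk}$.

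The expansion in quantum jumps writes $e^{{\cal M}_{jk}t}Y$ as a sum of integrals of $N_jYN_k^\dagger$. Here $N_j$ is a product of factors $e^{G_j's}$ and $c'$, and $N_k$ is the same product with $G_k'$. The Cauchy--Schwarz inequality then gives, for unit vectors,
\[
\big|\langle\varphi|e^{{\cal M}_{jk}t}(|\psi\rangle\langle\psi'|)|\varphi'\rangle\big|^2\le{\rm Tr}\,e^{{\cal M}_{jj}t}(|\psi\rangle\langle\psi|)\;{\rm Tr}\,e^{{\cal M}_{kk}t}(|\psi'\rangle\langle\psi'|).
\]
All terms involving $C$ cancel in the partial trace of ${\cal M}_{jj}Y$ over $C$. Hence ${\rm Tr}_CY$ evolves under the two-site block, and the first trace is at most a polynomial in $t$ times $e^{\omega(\Delta_j)t}$. The second is bounded in the same way. Every eigenvalue of $K_A$ therefore satisfies
\begin{equation}
{\rm Re}\,E\le\tfrac12[\omega(\Delta_j)+\omega(\Delta_k)].\label{two}
\end{equation}
For identical atoms the bound is attained by the blocks with $n=2$. {\it The gap of $N\ge2$ identical atoms equals the gap of two atoms, for every drive and every common detuning.}

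It remains to locate $\omega(\Delta)$. The two-site block is
\[
-\tfrac12[{\bf J}^2-(J^z)^2]-i\Delta J^z-i\Omega J^x-i({\bf S}_1\times{\bf S}_2)^z .
\]
Use the states $|\ell,h\rangle$ of total spin $\ell=0,1,2$, with suitable phases for the three multiplets. The operator $({\bf S}_1\times{\bf S}_2)^z$ connects $|0,0\rangle$ to $|1,0\rangle$ with element $\sqrt{2/3}$. It connects $|1,h\rangle$ to $|2,h\rangle$ with element $\sqrt{(4-h^2)/3}$. For real $E$, set
\[
x=E+\tfrac12,\quad w=\Omega^2,\quad v=x+i\Delta,\quad f=x+\tfrac12+2i\Delta,\quad\nu=f(v+1)^2+wv .
\]
The three states with $h>0$ have determinant $\nu$, and those with $h<0$ have determinant $\bar\nu$. Eliminating both groups gives the characteristic polynomial
\begin{equation}
\chi=|\nu|^2\det\begin{pmatrix}x-\frac12&i\sqrt{2/3}&0\\ i\sqrt{2/3}&x+\frac12+w\,{\rm Re}\frac{(v+2)f+w}{\nu}&i\beta\\0&i\beta&x+\frac52+3w\,{\rm Re}\frac{vf}{\nu}\end{pmatrix},
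\end{equation}
where $\beta=2/\sqrt3-\sqrt3\,w\,{\rm Re}(f/\nu)$. With $r=x+\frac12$ and $y=x+1$, this expands to
\begin{equation}
\chi=(ry^2+wx)P+\Delta^2R_1+\Delta^4R_2+\Delta^6R_3,\label{chi}
\end{equation}
where
\begin{align*}
P&=r^3y^2(x+\tfrac32)+wr^2(5x^2+\tfrac72x-1)+4w^2y(x-\tfrac12),\\
R_1&=P+r^2y^2(x+\tfrac32)(2r^2+4y^2-r)+wr(18x^4+46x^3+\tfrac{89}2x^2+\tfrac{35}2x+\tfrac54)\\
&\quad+w^2(12x^3+10x^2-2x+1),\\
R_2&=r^2(x+\tfrac32)(r^2+8y^2)+wr(12x^2+16x+1),\\
R_3&=4r^2(x+\tfrac32).
\end{align*}
For $x\ge0$ the quantities $R_1-P$, $R_2$ and $R_3$ are positive. Hence $\chi>0$ whenever $x>0$ and $P>0$, for every $\Delta$. In powers of $x$,
\begin{align}
P={}&x^6+5x^5+5(2+w)x^4+\frac{41+34w}4x^3+\frac{91+60w+64w^2}{16}x^2\nonumber\\
&+\frac{13-w+16w^2}8x-2\Big(w-\frac14\Big)\Big(w+\frac38\Big).\label{P}
\end{align}
Only the constant term can be negative. Thus $P$ has no positive root for $\Omega\le\frac12$, and exactly one, $x_*$, for $\Omega>\frac12$. This root lies below $\frac12$, because $P(\frac12)=\frac92+2w$. Define
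\begin{equation}
g(\Omega)=\begin{cases}\frac12,&\Omega\le\frac12,\\[2pt]\frac12-x_*,&\Omega>\frac12.\end{cases}\label{g}
\end{equation}
Since $\omega(\Delta)$ is a real eigenvalue, we have $\omega(\Delta)\le-g$. For $\Omega>\frac12$, Eq.~\eqref{chi} gives $\omega(0)=-g$. For $\Omega\le\frac12$, the value $-g$ is a Mollow eigenvalue of one resonant atom.

Together with Eqs.~\eqref{fact} and \eqref{two}, this proves the following. {\it For every $N$ and all detunings, the steady state is unique and the gap is at least $g(\Omega)$. The gap equals $g(\Omega)$ whenever at least two atoms are resonant.} At strong drive Eq.~\eqref{P} gives $g\simeq1/(3\Omega^2)$, so the two-atom limits of Ref.~[11] hold for resonant chains of any length $N\ge2$. The value $1/2$ of Ref.~[12] holds for these chains precisely when $\Omega\le\frac12$.

The second application concerns the time needed to reach the steady state. A gap alone does not bound it, because ${\cal L}$ is not normal. We use the coherent absorbers of Stannigel, Rabl and Zoller [8], and append $N$ atoms with detunings $-\Delta_j$ downstream. They do not affect the original atoms.

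Write $G=-iH-\frac12c^\dagger c$. Two neighbouring atoms enter the master equation only through their total spin, apart from one term of $H$. That term couples their singlet $|{\rm s}\rangle=(|eg\rangle-|ge\rangle)/\sqrt2$ to the symmetric one-excitation state, with amplitude $(\Delta_j-\Delta_{j+1}-i)/2$. Exchanging the two detunings changes only the phase of this amplitude, and a phase on $|{\rm s}\rangle$ compensates for it. The extended chain is therefore unitarily equivalent to a cascade of $N$ pairs $(\Delta_k,-\Delta_k)$. Each pair has a dark state
\[
|\psi_k\rangle\propto(\Delta_k-i/2)|gg\rangle-(\Omega/\sqrt2)|{\rm s}\rangle ,
\]
which is annihilated by its Hamiltonian and by its jump operator $c_k$ [8].

Let $\Pi_k=1-|\psi_k\rangle\langle\psi_k|$, and let ${\cal L}_k^\dagger$ be the Heisenberg generator of the isolated pair. By the gap bound, the integral
\begin{equation}
X_k=\int_0^\infty e^{{\cal L}_k^\dagger t}(\Pi_k)\,dt
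\end{equation}
converges, and ${\cal L}_k^\dagger X_k=-\Pi_k$. Put $\tau=\max_k\|X_k\|$. This is the longest mean time that an isolated pair spends outside its dark state. The norm $\|X_k\|$ is a continuous function of $\Omega$ and $\Delta_k$ alone, so $\tau$ is bounded independently of $N$ when the detunings are bounded.

We have $c_k=c_k\Pi_k$ and $\|c_k\|^2=2$, and hence ${\cal L}_k^\dagger\Pi_k=-c_k^\dagger|\psi_k\rangle\langle\psi_k|c_k\ge-2\Pi_k$. Together with $X_k|\psi_k\rangle=0$, this gives $\frac12\Pi_k\le X_k\le\tau\Pi_k$. In the cascade of pairs,
\begin{align}
\frac d{dt}\langle X_k\rangle&=-\langle\Pi_k\rangle+2\,{\rm Re}\sum_{j<k}\big\langle[c_k^\dagger,X_k]\,c_j\big\rangle\nonumber\\
&\le-\langle\Pi_k\rangle+8\tau\sum_{j<k}\sqrt{\langle\Pi_j\rangle\langle\Pi_k\rangle}.
\end{align}
The last step uses $[c_k^\dagger,X_k]c_j=\Pi_k[c_k^\dagger,X_k]c_j\Pi_j$ and the Cauchy--Schwarz inequality.

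Set $\eta=1/(1+16\tau)$, $q_k=\eta^k\langle\Pi_k\rangle^{1/2}$ and $\Phi=\sum_{k=1}^N\eta^{2k}\langle X_k\rangle$. Then
\[
\dot\Phi\le-\sum_kq_k^2+8\tau\sum_{j<k}\eta^{k-j}q_jq_k\le-\Big(1-\frac{8\tau\eta}{1-\eta}\Big)\sum_kq_k^2\le-\frac{\Phi}{2\tau}.
\]
Since $\Phi(0)\le\tau\eta^2/(1-\eta^2)\le1/32$, it follows that $\sum_k\langle\Pi_k\rangle\le\frac1{16}\eta^{-2N}e^{-t/(2\tau)}$. The trace-norm distance from the product of dark states is at most $2(\sum_k\langle\Pi_k\rangle)^{1/2}$. Undoing the unitary and tracing out the added atoms cannot increase it. {\it For every initial state of Eq.~\eqref{me}, the approach to the steady state $\rho_\infty$ therefore obeys}
\begin{equation}
\|\rho(t)-\rho_\infty\|_1\le(1+16\tau)^N\,e^{-t/(4\tau)} .
\end{equation}
An accuracy $\epsilon$ is reached within the time $4\tau[N\ln(1+16\tau)+\ln(1/\epsilon)]$. This establishes a linear preparation time without the assumption made in Ref.~[12], at any drive and also when $\rho_\infty$ is mixed.

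To conclude, the effective Hamiltonian of a driven cascaded chain is a charge of an integrable spin chain in which the ancillas follow the atoms in reverse order. This extends the method of Ref.~[2] from one undriven atom to any number of interacting, driven and detuned atoms. It yields the whole spectrum and the propagator, and it leads to a sharp size-independent gap and a linear bound on the relaxation time. As in other Bethe ansatz solutions, the eigenvalues are given by algebraic equations rather than in closed form. The derivation assumes a lossless, perfectly unidirectional waveguide with equal couplings and equal Rabi frequencies, and we make no claim beyond that setting.

\begin{thebibliography}{99}
\bibitem{r1} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976); V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. {\bf 17}, 821 (1976).
\bibitem{r2} X. X. Yi and S. X. Yu, {\it Effective Hamiltonian approach to the master equation}, arXiv preprint (August 2000).
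\bibitem{r3} T. Prosen, New J. Phys. {\bf 10}, 043026 (2008); for hidden free fermions see K. Fukai, H. Yoshida, and H. Katsura, arXiv:2603.22163.
\bibitem{r4} J. M. Torres, Phys. Rev. A {\bf 89}, 052133 (2014); B. Bu\v{c}a, C. Booker, M. Medenjak, and D. Jaksch, arXiv:2004.05955; K. Lu, M. Xu, X.-P. Jiang, and L. Pan, arXiv:2611.17928.
\bibitem{r5} M. V. Medvedyeva, F. H. L. Essler, and T. Prosen, Phys. Rev. Lett. {\bf 117}, 137202 (2016); A. A. Ziolkowska and F. H. L. Essler, arXiv:1911.04883; M. de Leeuw, C. Paletta, and B. Pozsgay, arXiv:2101.08279.
\bibitem{r6} D. A. Rowlands and A. Lamacraft, Phys. Rev. Lett. {\bf 120}, 090401 (2018); P. Ribeiro and T. Prosen, Phys. Rev. Lett. {\bf 122}, 010401 (2019).
\bibitem{r7} C. W. Gardiner, Phys. Rev. Lett. {\bf 70}, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. {\bf 70}, 2273 (1993); for a recent experiment see F. Yang, P. S. Shah, C. Joshi, and M. Mirhosseini, arXiv:2607.05760.
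\bibitem{r8} K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. {\bf 14}, 063014 (2012).
\bibitem{r9} H. Pichler, T. Ramos, A. J. Daley, and P. Zoller, Phys. Rev. A {\bf 91}, 042116 (2015).
\bibitem{r10} V. I. Rupasov and V. I. Yudson, Sov. Phys. JETP {\bf 60}, 927 (1984); A. S. Sheremet {\it et al.}, Rev. Mod. Phys. {\bf 95}, 015002 (2023).
\bibitem{r11} K. H. Lim, W.-K. Mok, J.-B. You, J. F. Kong, and D. Aghamalyan, arXiv:2309.12705.
\bibitem{r12} Y. X. Foo, S. Sarkar, L. C. Kwek, A. Bayat, and D. Aghamalyan, arXiv:2608.23433.
\bibitem{r13} S. Barnoy Lapid and A. N. Poddubny, arXiv:2612.15034.
\bibitem{r14} E. K. Sklyanin, J. Phys. A {\bf 21}, 2375 (1988).
\bibitem{r15} J. Cao, W.-L. Yang, K. Shi, and Y. Wang, arXiv:1306.1742; R. I. Nepomechie, arXiv:1307.5049.
\bibitem{r16} S. Belliard, arXiv:1408.4840; J. Avan, S. Belliard, N. Grosjean, and R. A. Pimenta, arXiv:1506.02147.
\bibitem{r17} P. P. Kulish, N. Yu. Reshetikhin, and E. K. Sklyanin, Lett. Math. Phys. {\bf 5}, 393 (1981); H. Frahm, A. Seel, and T. Wirth, arXiv:0803.1776; N. Kitanine, J.-M. Maillet, and G. Niccoli, arXiv:1401.4901.
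\bibitem{r18} A. V. Tsiganov and O. V. Goremykin, arXiv:nlin/0310049.
\bibitem{r19} N. Kitanine, J. M. Maillet, G. Niccoli, and V. Terras, arXiv:1606.06917.
\bibitem{r20} D. E. Evans and R. H{\o}egh-Krohn, J. London Math. Soc. {\bf 17}, 345 (1978).
\end{thebibliography}
\end{document}
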